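\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{coisa}{}[section]
\newenvironment{stm}[1]{\begin{coisa}{\bf #1.}\ }{\end{coisa}}
\newenvironment{para}[1]{\begin{coisa}{\bf #1.}\ \rm}{\end{coisa}}
\newtheorem*{main}{Theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\de}{\partial}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Foliations with several degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the degree of the space of one dimensional foliations of degree $d$ in $\PP^n$ with $r\ge2$ dicritical singularities, of orders $k_1,\dots,k_r$, is given by a universal polynomial of G\"ottsche type as soon as $d>k_1+\dots+k_r$. This bound is optimal for all $n$, $r$ and $k_i$. We also obtain universal polynomials, with an explicit range of validity, for arbitrary invariant conditions on the jets. In the plane we compute them for two dicritical points of any orders and for three radial points.
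\end{abstract}

\maketitle

\section*{Introduction}

Plane curves of large degree with a given number of nodes are counted by a polynomial in the degree. Two questions have guided the study of these polynomials: what is their structure, and from which degree on are they correct? Both questions make sense for holomorphic foliations.

A one dimensional foliation of degree $d$ in $\PP^n$ is a nonzero section of $T_{\PP^n}(d-1)$, taken up to scalars. These sections form a projective space $\PP^N$. We call a singularity of order $k$ \emph{dicritical} if the leading term of the vector field is $f\cdot\sum x_i\de/\de x_i$, with $f$ homogeneous of degree $k-1$. For $k=1$ it is called \emph{radial}. Ferrer and Vainsencher \cite{FV} computed the codimension and degree of the loci of plane foliations with \emph{one} singular point of high order, or dicritical, or dicritical with a leaf of maximal contact. They asked for analogues of the results on curves with many singularities.

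Our aim is to supply such analogues in every dimension. Let $\Sigma\subset\PP^N$ be the closure of the set of foliations with $r$ distinct dicritical points of orders $k_1,\dots,k_r$, where we allow $f=0$. Put $\kappa=\sum k_i$. The expected codimension of $\Sigma$ is
$$c=\sum_i\Big(n\tbinom{n+k_i}{n}-\tbinom{n+k_i-2}{n-1}-n\Big).$$

\begin{main}
Let $n,r\ge2$.

{\rm(i)} If $d>\kappa$, then $\Sigma$ has pure codimension $c$, and
$$\deg\Sigma=\frac1\sigma\sum_{\pi}\prod_{B\in\pi}a_B(d).$$
Here $\pi$ runs over the partitions of the set $\{1,\dots,r\}$, and $\sigma$ is the number of permutations fixing $(k_1,\dots,k_r)$. Each $a_B$ is a polynomial of degree at most $n$ which depends only on $n$ and $(k_i)_{i\in B}$.

{\rm(ii)} In this range $\Sigma$ is irreducible, unless $r\ge3$ and $d=\kappa+1$. In that case it has exactly one more component, on which the $r$ points are collinear.

{\rm(iii)} If $d=\kappa$, then $\Sigma$ has codimension less than $c$.
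\end{main}

More generally, we may impose at the $i$th point any invariant condition on the $k_i$-jet. The foliations, with these points marked, are again counted by universal polynomials, and this holds on any smooth projective variety (\ref{univ}). In $\PP^n$, if $m$ of the conditions differ from the dicritical one, the polynomials are correct for
$$d\ \ge\ \kappa+1+\max\{0,(m-3)/n\}$$
(\ref{thresh}). This too is optimal for every mixture of dicritical points and points of prescribed order (\ref{dic}).

For nodal curves, universality was conjectured by G\"ottsche \cite{G} and proved by Tzeng \cite{T1} and by Kool, Shende and Thomas \cite{KST}; see also Kleiman and Piene \cite{KP}. It was extended to other singularities of hypersurfaces by Li and Tzeng \cite{LT} and Rennemo \cite{R}, to zero schemes of sections of vector bundles by Tzeng \cite{T2}, and to maps by Ohmoto \cite{O}. Being dicritical is not a property of the zero scheme: a radial singularity is just a reduced point of it. We therefore prove universality directly, borrowing G\"ottsche's way of compactifying and the idea, due to Li \cite{Li} and Rennemo, of concentrating on the small diagonal.

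As for the range, Kleiman and Shende \cite{KS} proved that G\"ottsche's bound suffices for nodal plane curves, and Block \cite{Bl} checked that it is sharp for $3$ to $14$ nodes. For foliations, the usual argument by separation of jets needs $d\ge\kappa+r-1$. For $r$ radial points this is $2r-1$, whereas the true threshold is $r+1$. In between, the conditions do become dependent, and one must control this on a space of collisions for which we have no description. This is done in \S4.

\section{The space of foliations}

We work over $\C$. Let $X$ be a smooth projective variety of dimension $n\ge2$, with tangent bundle $T$, and let $L$ be a line bundle. Put $V=H^0(T\otimes L)$. The space of foliations is $\PP^N=\PP(V)$. As in \cite{FV}, non-isolated singularities are not excluded. For $X=\PP^n$ we take $L=\OO(d-1)$; note that $T_{\PP^2}(d-1)=\Omega^1_{\PP^2}(d+2)$.

\begin{para}{Types of singularities}
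Let $\Theta$ be the module of germs of vector fields at $0\in\C^n$, over the local ring $(\OO,\m)$. A \emph{type of level} $k\ge1$ is an irreducible closed subvariety $Y\subset\m\Theta/\m^{k+1}\Theta$ which is invariant under coordinate changes and multiplication by units. We write $\cod Y$ for its codimension. A foliation has type $Y$ at $p$ if its $k$-jet at $p$ lies in $Y$.

Let $R=\sum x_i\de/\de x_i$, and let $\Sym_j$ be the space of forms of degree $j$ on $\C^n$. The \emph{dicritical types} are the $Y=\Phi R$, where $\Phi\subset\Sym_{k-1}$ is an irreducible closed $GL_n$-invariant cone, possibly zero. They include the three types of \cite{FV}:
\begin{itemize}
\item $D_k$ (dicritical of order $k$), for $\Phi=\Sym_{k-1}$;
\item $C_k$ (maximal contact), for $\Phi=\{l^{k-1}\mid l\in\Sym_1\}$, $k\ge2$;
\item $M_{k+1}$ (order at least $k+1$), for $\Phi=0$.
\end{itemize}
Observe that $M_{k+1}$ has level $k$.
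\end{para}

\begin{para}{Marked foliations}
Fix types $Y_1,\dots,Y_r$ of levels $k_1,\dots,k_r$. Throughout, $[r]=\{1,\dots,r\}$ and
$$\kappa=\sum k_i,\qquad c=\sum\cod Y_i,\qquad S=\{i\mid Y_i=D_{k_i}\},\qquad m=r-|S|.$$
A \emph{marked foliation} is a tuple $([v],p_1,\dots,p_r)$, where the $p_i$ are distinct and $v$ has type $Y_i$ at $p_i$. This imposes conditions of codimension $nr+c$ on the jets. Hence every component of the set of marked foliations has dimension at least $N-c$. We denote by $\Sigma$ the closure of its image in $\PP^N$.
\end{para}

\begin{para}{Sweeping out a type by submodules}\label{sweep}
To a type $Y$ we attach an irreducible, invariant projective variety $P$ of submodules $F$, with $\m^{k+1}\Theta\subset F\subset\Theta$, and an invariant dense open set $Y^0\subset Y$. They have two properties: $Y$ is the union of the spaces $F/\m^{k+1}\Theta$, and each $y\in Y^0$ lies in only one of them.

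If $Y$ is a linear space, it is a submodule; we take $P$ to be a point and $Y^0=Y$. Otherwise let $Y^0$ be the locus where $\dim\OO y$ is maximal, and let $P$ be the closure of $\{\OO y\mid y\in Y^0\}$ in the Grassmannian. Both properties hold, because $\OO y\subset Y$ and any submodule containing $y$ contains $\OO y$.

Counting dimensions gives $\dim\Theta/F=\dim P+n+\cod Y$. The group of coordinate changes and units is connected, so $Y\setminus Y^0$ is a finite union of smaller types of level $k$.
\end{para}

\section{Collisions}

\begin{para}{Construction of $W$}
The variety attached to $Y_i$ yields a fibre bundle $\mathcal P_i\to X$. Its points are pairs $(p_i,F_i)$, with $F_i\subset T$ a subsheaf cosupported at $p_i$. Let $W^\circ\subset\prod\mathcal P_i$ be the open set where the $p_i$ are distinct. For $B\subset[r]$ put
$$I_B=\bigcap_{i\in B}\m_{p_i}\subset\OO_X,\qquad F_B=\bigcap_{i\in B}F_i\subset T.$$
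These define maps from $W^\circ$ to Hilbert schemes of $X$ and Quot schemes of $T$. Let $W$ be the closure of their joint graph in the product of $\prod\mathcal P_i$ with all these schemes (compare \cite[\S5]{G}).

Thus $W$ is an irreducible projective variety. Each $w\in W$ carries points $p_i$, ideals $I_B$ of colength $|B|$ and subsheaves $F_B$. Let $Q_B$ be the tautological bundle on $W$ with fibre $H^0((T/F_B)\otimes L)$. For $B=[r]$ we write simply $I,F,Q$, and we let $Z$ be the scheme defined by $I$. By \ref{sweep}, $\rk Q=\dim W+c$. Set
$$\nu=\int_W c(Q).$$
Let $\Gamma\subset W\times\PP^N$ be the zero scheme of the evaluation map $\OO(-1)\to Q$. Its fibre over $w$ is $\PP(H^0(F\otimes L))$, and each of its components has dimension at least $N-c$. Finally, let $\de W$ be the complement in $W$ of the smooth locus of $W^\circ$.
\end{para}

Given functions $f=(f_1,\dots,f_n)$ of local coordinates, let $\xi(f)$ be the vector field with components $\operatorname{adj}(Df)\,f$, where $\operatorname{adj}(Df)$ is the adjugate of the jacobian matrix. For $n=2$ it corresponds to the form $f_1df_2-f_2df_1$.

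\begin{stm}{Lemma}\label{limit}
For every $w\in W$ the following hold.

{\rm(i)} $\prod_{i\in B}\m_{p_i}\subset I_B$ and $\prod_{i\in B}\m_{p_i}^{k_i+1}\,T\subset F_B$. The same inclusions hold for the universal sheaves on $W\times X$.

{\rm(ii)} $I^2\prod_i\m_{p_i}^{k_i-1}\,T\subset F$.

{\rm(iii)} If $f_1,\dots,f_n$ are local sections of $I_S$, then
$$\prod_{i\in S}\m_{p_i}^{k_i-1}\prod_{i\notin S}\m_{p_i}^{k_i+1}\cdot\xi(f)\subset F.$$
\end{stm}

\begin{proof}
Over $W^\circ$, (i) and (ii) are clear. So is (iii), because $f(0)=0$ implies $\xi(f)\equiv\det Df(0)\cdot R$ modulo $\m^2\Theta$. For arbitrary $w$, lift the functions involved to local sections of the universal ideals on $W\times X$. The universal quotients are flat over the integral scheme $W$. So a local section of one of them which vanishes over $W^\circ$ vanishes identically.
\end{proof}

\begin{stm}{Lemma}\label{count}
Assume that

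{\rm(a)} $\Gamma$ is nonempty, generically reduced, of dimension $N-c$, and has no component lying over $\de W$;

{\rm(b)} $\dim\Gamma$ drops whenever a nonlinear $Y_i$ is replaced by a smaller type of the same level.

Then a general linear subspace $\Lambda\subset\PP^N$ of dimension $c$ contains exactly $\nu$ marked foliations.
\end{stm}

\begin{proof}
By (a) and Bertini's theorem, $\Gamma\cap(W\times\Lambda)$ is finite and reduced, and it misses $\de W\times\Lambda$. Its cardinality is therefore $\int_{W\times\Lambda}c_{\rk Q}(Q\otimes\OO(1))=\nu$. By (b), the jets of each marked foliation in $\Lambda$ lie in the sets $Y_i^0$. So it comes from exactly one point of $\Gamma$.
\end{proof}

\section{Universal polynomials}

Recall that $T\otimes L$ is $(e-1)$-\emph{jet ample} if $V$ surjects onto the sections of $T\otimes L\otimes\OO_X/\m_{q_1}\cdots\m_{q_e}$ for all points $q_1,\dots,q_e$, distinct or not.

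\begin{stm}{Theorem}\label{univ}
We have
\begin{equation}\label{bell}
\nu=\sum_\pi\prod_{B\in\pi}a_B,
\end{equation}
where $\pi$ runs over the partitions of $[r]$. Each $a_B$ is a rational linear combination of the Chern numbers of $(X,L)$, whose coefficients depend only on $n$ and the types $(Y_i)_{i\in B}$. If $T\otimes L$ is $(\kappa+r-1)$-jet ample, then $\nu$ is the number of marked foliations in a general $\PP^c\subset\PP^N$.
\end{stm}

\begin{proof}
Under the ampleness hypothesis, $V\to Q$ is surjective by \ref{limit}(i). Hence $\Gamma$ is a projective bundle over $W$, and likewise for smaller types. The last assertion follows from \ref{count}. We prove the rest in three steps.

\emph{Step 1: expansion into connected terms.} For nonempty $C\subset[r]$, the bundles $Q_B$ with $B\subset C$ form a commutative cube of surjections, with $Q_\emptyset=0$. Let $K_C$ be its total complex, with $Q_C$ in degree zero. By inclusion and exclusion, $[Q]=\sum_C[K_C]$ in $K$-theory. Also $K_{\{i\}}=Q_{\{i\}}$.

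The complex $K_C$ is exact off the locus $\Delta_C$ where the $p_i$, $i\in C$, all coincide. Indeed, near any other point we can split $C=A\sqcup A'$ into nonempty parts whose points stay apart. Then $Q_B=Q_{B\cap A}\oplus Q_{B\cap A'}$. So the cube is a sum of two cubes, each constant in some direction, and such cubes are acyclic.

Write $c(K_C)=1+u_C$ for $|C|\ge2$. Then
$$c(Q)=\prod_ic(Q_{\{i\}})\sum_H\prod_{C\in H}u_C,$$
where $H$ runs over all families of subsets of $[r]$ of size at least two. Viewed as a hypergraph, each $H$ partitions $[r]$ into connected components. Let $W_B$ be the variety built from $(Y_i)_{i\in B}$. For each partition $\pi$, the map $W\to\prod_{B\in\pi}W_B$ is birational. This gives (\ref{bell}) with
$$a_B=\int_{W_B}\prod_{i\in B}c(Q_{\{i\}})\sum_{H\text{ connected on }B}\ \prod_{C\in H}u_C.$$
It remains to treat $a_{[r]}$.

\emph{Step 2: passage to Euler characteristics.} Each $u_C$ is a polynomial without constant term in the classes $\ch_e(K_C)$, $e\ge1$. So $a_{[r]}$ is a universal linear combination of numbers
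$$\int_W\prod_j\ch_{e_j}(K_{C_j}),\qquad\text{with }\ \sum e_j=\dim W,\quad\bigcap_j\Delta_{C_j}=\Delta_{[r]}.$$
Let $\psi^b$ denote the Adams operations. By Riemann--Roch for singular varieties \cite[18.3]{Fu}, $\chi(W,\prod_j\psi^{b_j}K_{C_j})$ is a polynomial in the positive integers $b_j$. The number above is its coefficient of $\prod b_j^{e_j}$, hence a universal combination of finitely many of its values.

By Newton's identities, $\psi^bK_C$ is a polynomial without constant term in the symmetric powers of the complex $K_C$. These are direct summands of its tensor powers, so they are exact off $\Delta_C$. We are reduced to the following claim. \emph{If $K$ is a fixed tensor product of such symmetric powers, exact off $\Delta_{[r]}$, then $\chi(W,K)$ is a universal linear combination of Chern numbers.}

\emph{Step 3: proof of the claim.} Let $\Delta^{j}\subset W$ be the inverse image of the $j$th infinitesimal neighbourhood of the small diagonal of $X^r$. View it over $X$ by means of $p_1$. By \ref{limit}(i), over $\Delta^j$ all the universal quotients are killed by a fixed power of the ideal of the graph of $p_1$. So $\Delta^j$ is a closed subscheme of a bundle over $X$ whose fibre at $x$ is built from the Hilbert and Quot schemes of a finite neighbourhood of $x$.

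That bundle is associated to the principal $\mathbb G$-bundle of jets, of high enough order, of coordinate systems and trivializations of $L$. Here $\mathbb G$ is an extension of $GL_n\times\C^*$ by a unipotent group. The construction of $W$ commutes with analytic charts and with translations of $\C^n$. Hence $\Delta^j$ and $K|_{\Delta^j}$ are associated to a projective $\mathbb G$-scheme and an equivariant complex on it, both independent of $(X,L)$.

The cohomology sheaves $\mathcal H^i(K)$ are supported on $\Delta_{[r]}$. By Artin--Rees, $\mathcal H^i(K)$ is the image of $\mathcal H^i(K|_{\Delta^{j'}})\to\mathcal H^i(K|_{\Delta^j})$ for $j'\gg j\gg0$. Suitable $j,j'$ can be chosen once and for all on $\C^n$. Consequently each $R^bp_{1*}\mathcal H^i(K)$ is the vector bundle associated to a fixed finite dimensional representation of $\mathbb G$. This representation is filtered by representations of $GL_n\times\C^*$. So the Chern character of the bundle is a universal polynomial in the Chern classes of $T$ and $L$. Hirzebruch--Riemann--Roch on $X$ proves the claim.
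\end{proof}

The exponential formula turns (\ref{bell}) into the following.

\begin{stm}{Corollary}\label{series}
Take a variable $t_Y$ for each type in dimension two. There are power series $A_1,\dots,A_4$ in these variables such that, for every surface $X$ and every $L$,
$$\sum_{r\ge0}\frac1{r!}\sum_{Y_1,\dots,Y_r}\nu(Y_1,\dots,Y_r)\,t_{Y_1}\cdots t_{Y_r}=A_1^{L^2}A_2^{LK_X}A_3^{K_X^2}A_4^{c_2(X)}.$$
The same holds in any dimension, with one factor for each Chern number.\qed
\end{stm}

\section{The threshold}

In this section and the next, $X=\PP^n$, $L=\OO(d-1)$ and $r\ge2$. Each $a_B$ is now a polynomial in $d$ of degree at most $n$. Put
$$\delta=d-\kappa-1,\qquad\epsilon=\min\{(n-1)\delta,\ n\delta+3-m\}.$$
The bound announced in the introduction is the condition $\epsilon\ge0$.

\begin{stm}{Theorem}\label{thresh}
Let the types be arbitrary, and assume $\epsilon\ge0$. Then $\Gamma$ has pure dimension $N-c$, and a general $\PP^c\subset\PP^N$ contains exactly $\nu$ marked foliations.

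Each component of $\Gamma$ is the closure of the part of $\Gamma$ over a dense open subset either of $W^\circ$, or of the locus in $W^\circ$ where all $p_i$ are collinear. For $r\ge3$ the latter can occur only if $\epsilon=0$.
\end{stm}

The map $V\to Q$ need not be surjective. We shall see that the failure is always caused by a single line, and that it is compensated by the codimension of the locus where it happens.

\begin{para}{Regularity}\label{reg}
We use Castelnuovo--Mumford regularity \cite[1.8]{La}. The ideal of a point, and the ideal $I_\ell$ of a line, are $1$-regular. By the Euler sequence, $T$ is $(-1)$-regular and $I_\ell T$ is $0$-regular. We need three more facts.

(a) A sheaf which contains an $a$-regular subsheaf of finite colength is $a$-regular.

(b) If $\mathcal G$ is $a$-regular and $J$ is a $b$-regular ideal of finite colength, then $J\mathcal G$ is $(a+b)$-regular (cf.\ Sidman \cite{Si}). Indeed, $\mathcal G$ has a resolution whose $j$th term is a sum of copies of $\OO(-a-j)$. Tensoring with $J$ gives a complex which maps onto $J\mathcal G$ and is exact off a finite set. Its $j$th term is $(a+b+j)$-regular, and the assertion follows by chasing cohomology.

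(c) Let $Z\subset\PP^n$ be a finite scheme of length at most $2e+1$, with $H^1(I_Z(e))\ne0$. Then some line meets $Z$ in length at least $e+2$ \cite[Lemma 34]{BGI}.
\end{para}

For $w\in W$, let $t$ be the largest length of the intersection of $Z$ with a line, and put
$$\gamma=2t-r-2.$$

\begin{stm}{Lemma}\label{h1}
Assume $\delta\ge0$. If $H^1(F(d-1))\ne0$, then $\gamma>0$ and
$$h^1(F(d-1))\le(n-1)\gamma-\epsilon.$$
\end{stm}

\begin{proof}
Put $\mathfrak a=\prod\m_{p_i}^{k_i-1}$, a product of $\kappa-r$ maximal ideals.

Suppose $\gamma\le0$. By \ref{reg}(c) with $e=\lfloor r/2\rfloor$, the ideal $I$ is $(e+1)$-regular. Then $I^2\mathfrak aT$ is $(\kappa+1)$-regular, and so is $F$ by \ref{limit}(ii). As $d-1\ge\kappa$, we get $H^1(F(d-1))=0$.

Suppose $\gamma>0$, and let $\ell$ be a line meeting $Z$ in length $t$. By \ref{reg}(c) with $e=t-1$, the ideal $I$ is $t$-regular. Since $I_\ell/(I\cap I_\ell)$ has length $r-t$, there is a product $\mathfrak b$ of $r-t$ maximal ideals with $\mathfrak bI_\ell\subset I$. Thus
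$$I\mathfrak a\mathfrak b\cdot I_\ell T\subset F\cap I_\ell T.$$
Since $t+(\kappa-r)+(r-t)=\kappa$, both sides are $\kappa$-regular. Writing $\overline F$ for the image of $F$ in $T|_\ell$, we obtain
\begin{equation}\label{line}
H^1(F(d-1))=H^1(\ell,\overline F(d-1)).
\end{equation}
For later use, note that (\ref{line}) only required $d\ge\kappa$ and the $t$-regularity of $I$. The latter holds whenever $Z\subset\ell$.

Now use the sequence of tangent and normal bundles,
$$0\to\OO_\ell(d+1)\to T(d-1)|_\ell\to\OO_\ell(d)^{n-1}\to0.$$
The ideal $I^2\mathfrak a\OO_\ell$ has colength at most $2t+\kappa-r=\kappa+\gamma+2$. So the image of $\overline F(d-1)$ in the normal part contains a subsheaf $\OO_\ell(\delta-\gamma-1)^{n-1}$. Likewise its intersection $\mathcal L$ with the tangent part has degree at least $\delta-\gamma$. If $\gamma\le\delta$, there is no $H^1$.

Assume $\gamma>\delta$. We claim that also
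\begin{equation}\label{tang}
\deg\mathcal L\ge\delta+2-m.
\end{equation}
Fix $q\in\ell$, and affine coordinates $x,y_2,\dots,y_n$ around $q$ in which $\ell$ is the $x$-axis. Let $s_q$ and $t_q$ be the colengths at $q$ of $I_S$ and $I_S+I_\ell$. Choose $f_1\in I_S$ whose restriction to $\ell$ has order $t_q$. The image of $I_S\cap I_\ell$ in $I_\ell/I_\ell^2$ is a free $\OO_{\ell,q}$-module of colength at most $s_q-t_q$. Lift a basis of it to $f_2,\dots,f_n\in I_S\cap I_\ell$. Then
$$\xi(f)|_\ell=f_1\det(\de f_i/\de y_j)_{i,j\ge2}\cdot\de/\de x,$$
which is tangent to $\ell$ and has order at most $s_q$ at $q$. Apply \ref{limit}(iii) and sum over $q$. The colength of $\mathcal L$ in $\OO_\ell(d+1)$ is at most
$$|S|+\sum_{i\in S}(k_i-1)+\sum_{i\notin S}(k_i+1)=\kappa+m.$$
This proves (\ref{tang}). Therefore
$$h^1(\overline F(d-1))\le(n-1)(\gamma-\delta)+\max\{0,m-3-\delta\}=(n-1)\gamma-\epsilon.$$
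\end{proof}

\begin{stm}{Lemma}\label{shear}
Let $W'$ be either $W$ or $\de W$. The locus in $W'$ with a given value $\gamma>0$ has dimension at most $\dim W'-(n-1)\gamma$.
\end{stm}

\begin{proof}
Fix a line $\ell$ and an affine chart with coordinates $(x,y)\in\C\times\C^{n-1}$ in which $\ell$ is the $x$-axis. Let $U\subset W'$ be the set where all $p_i$ lie in the chart and $Z\cap\ell$ has length at least $t$. Consider the group $H$ of automorphisms
$$(x,y)\mapsto(x,y+\varphi(x)),$$
where $\varphi$ is a vector of polynomials of degree less than $2t-r$. It acts algebraically on the part of $W$ over the chart, and it preserves $W'$.

The map $H\times U\to W'$ is injective. Indeed, suppose that $w$ and $\varphi^{-1}w$ both lie in $U$. Then $Z$ meets both $\ell$ and the graph of $\varphi$ in length at least $t$. Since $Z$ has length $r$, these two subschemes of $Z$ meet in length at least $2t-r$. So $\varphi$ has at least $2t-r$ zeros, counted with multiplicity, and $\varphi=0$.

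Hence $\dim U\le\dim W'-(n-1)(2t-r)$. Finitely many charts suffice for each $\ell$, and the lines form a family of dimension $2(n-1)$.
\end{proof}

\begin{stm}{Lemma}\label{transv}
Assume $\epsilon\ge0$. Let $w\in W\setminus\de W$ have all its points on a line $\ell$. Then $\Gamma$ is smooth of dimension $N-c$ at some point $(w,[v])$.
\end{stm}

\begin{proof}
Take coordinates as above, with $p_i=(x_i,0)$. Choose general sections $u_2,\dots,u_n$ of the globally generated bundle $T(\delta-1)$. Put
$$G=\prod(x-x_i)^{k_i},\qquad v=G\sum_jy_ju_j\in V.$$
This field has order at least $k_i+1$ at $p_i$, so $(w,[v])\in\Gamma$. We show that the equations of $\Gamma$ have surjective differential there. The image of the differential in $Q_w$ contains the image of $V$. Translating the single pair $(p_i,F_i)$ in the direction of $y_j$, we see that it also contains the class of the germ of $\de v/\de y_j$ at $p_i$.

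It suffices to prove that these elements span when $F$ is made smaller. So we may take $F_i=\m_{p_i}^{k_i+1}T$ for $i\notin S$. Then
$$\mathcal A\big({-\textstyle\sum p_i}\big)\subset\overline F(d-1)\subset\mathcal A:=T(d-1)|_\ell\big({-\textstyle\sum k_ip_i}\big),$$
and $\mathcal A\cong\OO_\ell(\delta+2)\oplus\OO_\ell(\delta+1)^{n-1}$. On $\ell$ we have $\de v/\de y_j=Gu_j$. By generality, these sections of $\mathcal A(-1)$ define a subbundle $\mathcal U\cong\OO_\ell(1)^{n-1}$ of $\mathcal A$, transverse to the direction of $\ell$ at each $p_i$. Put $\mathcal B=\overline F(d-1)+\mathcal U$. By (\ref{line}), the quotient of $Q_w$ by our elements is $H^1(\mathcal B)$.

For $i\in S$, the stalk of $\overline F$ at $p_i$ contains $(x-x_i)^{k_i}\de/\de x$, so $\mathcal B=\mathcal A$ at $p_i$. Since $\mathcal A/\mathcal U$ has degree $n\delta+2$, the line bundle $\mathcal B/\mathcal U$ has degree $n\delta+2-m\ge-1$. Thus $H^1(\mathcal B)=0$.
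\end{proof}

\begin{proof}[Proof of Theorem \ref{thresh}]
By \ref{transv}, $\Gamma$ is not empty. Its fibre over $w$ has dimension $N-\rk Q+h^1(F(d-1))$. Lemmas \ref{h1} and \ref{shear} give $\dim\Gamma\le N-c$, with strict inequality for the part over $\de W$. So $\Gamma$ has pure dimension $N-c$, and no component lies over $\de W$.

Over the open set where $h^1=0$, the scheme $\Gamma$ is a projective bundle. Consider any other component. Its general point lies over a stratum of $W^\circ$ with $\gamma>0$. The condition that $t$ of the distinct points $p_i$ be collinear has codimension $(n-1)(t-2)$. By \ref{h1}, the component has dimension at most
$$N-c-(n-1)(r-t)-\epsilon.$$
Hence $t=r$ and $\epsilon=0$, and all the estimates are equalities. So the component dominates the collinear locus, which is irreducible, and contains the whole general fibre over it. It is generically reduced by \ref{transv}.

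This proves hypothesis (a) of \ref{count}. Shrinking a nonlinear $Y_i$ increases $c$, preserves $\kappa$ and does not increase $m$. So (b) follows from the dimension statement just proved.
\end{proof}

\section{Dicritical singularities}

Assume now that all the types are dicritical, $Y_i=\Phi_iR$. Let $m_0$ be the number of indices with $\Phi_i=0$. Let $\sigma$ be the number of permutations fixing the list $(Y_1,\dots,Y_r)$. Together with \ref{univ}, the case $m=0$ of the next result gives the theorem of the introduction.

\begin{stm}{Theorem}\label{dic}
{\rm(i)} Assume $\epsilon\ge0$. If $m=n\delta+3$, assume also $m=r$. Then $\Sigma$ has pure codimension $c$ and degree $\nu/\sigma$.

{\rm(ii)} Assume $m=0$ and $d>\kappa$. Then $\Sigma$ has two components if $r\ge3$ and $d=\kappa+1$, and is irreducible otherwise. The general member of each component has isolated singularities. Exactly $r$ of them are dicritical, and their orders are $k_1,\dots,k_r$.

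{\rm(iii)} If $d=\kappa$, or if $\delta\ge0$ and $m_0>n\delta+3$, then $\cod\Sigma<c$.
\end{stm}

In particular, for dicritical types the bound in \ref{thresh} is optimal whenever $m=m_0$ or $m\le3$.

Call $q$ a \emph{scalar point} of $v$ if $v(q)=0$ and the linear part at $q$ is a scalar matrix, possibly zero. Any point of dicritical type is scalar. Given distinct points $p_i$, let $V_0\subset V$ be the space of fields of order at least $k_i+1$ at each $p_i$.

\begin{stm}{Lemma}\label{bertini}
Let the $p_i$ be either general, or distinct and collinear. Let $V'\subset V$ be a subspace containing $V_0$.

{\rm(i)} If $d>\kappa$, a general $v\in V'$ has no scalar point outside $\{p_1,\dots,p_r\}$. Moreover $V_0$ contains a field which has order $k_i+1$ at $p_i$ and is not dicritical there.

{\rm(ii)} If $d=\kappa$ and the points are collinear, a general $v\in V_0$ has finitely many scalar points.
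\end{stm}

\begin{proof}
Take indices modulo $r$, and regard $r=2$ as a collinear case. Let $\Pi$ be the union of the \emph{sides} $\overline{p_ip_{i+1}}$. Let $h_i$ be a general linear form vanishing at $p_i$, and $l_i$ a general one vanishing at $p_i$ and $p_{i+1}$. The forms $G_0=\prod l_ih_i^{k_i-1}$ have degree $\kappa$ and order at least $k_i+1$ at $p_i$. They have no common zero off $\Pi$.

(i) We have $G_0H^0(T(\delta))\subset V_0$, and the sections of $T(\delta)$ generate $1$-jets. So being scalar at a point $q\notin\Pi$ imposes $n^2+n-1>n$ conditions on $V'$.

Let $q\in\Pi$ differ from the $p_i$. In the collinear case put $G=l_1\prod h_i^{k_i}$. In the general case $q$ lies on at most two sides. Choose one, and get $G$ from $G_0$ by replacing the corresponding $l_i$ with $h_ih_{i+1}$. Either way, $G$ has degree $\kappa+1$, order $k_i+1$ at each $p_i$, and order at most one at $q$. We have $GH^0(T(\delta-1))\subset V_0$, and a matrix of rank one is not scalar. So being scalar at $q$ imposes at least $n>\dim\Pi$ conditions.

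This proves the first assertion. For the second, take $Gu$ with $u(p_i)\ne0$.

(ii) Off the line, $G_0H^0(T(-1))$ generates $T(d-1)$ as $G_0$ varies. So a general $v$ has finitely many zeros there. Let $R_1\in H^0(T(-1))$ be a nonzero section vanishing at $p_1$. The field $l_1h_1^{k_1-1}h_2^{k_2}\cdots h_r^{k_r}R_1$ lies in $V_0$. Its linear part has rank one at a general point of the line. So a general $v$ has finitely many scalar points on the line as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dic}]
(i) By \ref{thresh}, the set of marked foliations has pure dimension $N-c$. At a general point of any of its components, $v$ is general in a space $V'=H^0(F(d-1))$ as in \ref{bertini}. So the only scalar points of $v$ are the $p_i$, and any other marking permutes them. In particular $\Sigma$ has pure codimension $c$.

Under our hypothesis, $\epsilon\ge0$ persists when any one $Y_i$ is replaced by a smaller type. Hence, if $\Phi_i\ne0$, the leading term of $v$ at $p_i$ is $f_iR$ with $f_i\in\Phi_i$ nonzero. Moreover $f_i$ lies in no cone $\Phi_j$ of the same level unless $\Phi_i\subset\Phi_j$. If $\Phi_i=0$, then $v$ has order $k_i+1$ at $p_i$ and is not dicritical there, by \ref{bertini}.

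In both cases, $v$ has type $Y_j$ at $p_i$ only if $k_j<k_i$, or $k_j=k_i$ and $\Phi_i\subset\Phi_j$. Summing the levels, and then the dimensions of the cones, we see that a permutation giving another marking fixes the list of types. So $v$ has exactly $\sigma$ markings, and $\deg\Sigma=\nu/\sigma$.

For (ii) and (iii), take distinct collinear points. Let $F$ be the sheaf obtained on replacing each nonzero $\Phi_i$ by $\Sym_{k_i-1}$. Then
$$\overline F(d-1)\cong\OO_\ell(\delta+2-m_0)\oplus\OO_\ell(\delta+1-r)^{n-1}.$$
For $d\ge\kappa$, formula (\ref{line}) gives
\begin{equation}\label{col}
h^1(F(d-1))=(n-1)\max\{0,r-2-\delta\}+\max\{0,m_0-3-\delta\}.
\end{equation}

(ii) Here $\epsilon=0$ exactly when $\delta=0$. In that case (\ref{col}) equals $(n-1)(r-2)$, the codimension of the collinear locus. So the collinear component does occur. The component over general points always occurs, since $V_0\ne0$. For $r\ge3$ their images in $\PP^N$ are distinct by \ref{bertini}(i). The number and orders of the dicritical points were found in (i).

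A general member has finitely many zeros off $\Pi$, where $V_0$ generates $T(d-1)$. It remains to find, for each side, a member which does not vanish along it. For general points use $Gu$, with $q$ general on that side. For collinear points $(x_i,0)$, put $g=\prod(x-x_i)$ and use
\begin{equation}\label{v0}
\prod_i(x-x_i)^{k_i-1}\Big(g\frac{\de}{\de x}+g'\sum_jy_j\frac{\de}{\de y_j}\Big).
\end{equation}
This polynomial field has degree $\kappa$, and is dicritical of order $k_i$ at $p_i$.

(iii) Under either hypothesis, (\ref{col}) exceeds $(n-1)(r-2)$. The fields of type $Y_i$ at $p_i$ for all $i$ form a closed cone in $H^0(F(d-1))$, of dimension at least
$$N+1-nr-c+h^1(F(d-1)).$$
This cone is stable under translation by $V_0$, so each of its components contains $V_0$. Having finitely many scalar points is an open condition. By \ref{bertini} it holds generically on each component. Now let the points vary in the collinear locus, which has dimension $nr-(n-1)(r-2)$. We obtain a family of marked foliations of dimension greater than $N-c$, with finite fibres over $\PP^N$.
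\end{proof}

\begin{para}{Remark}
For $m=0$ and $d=\kappa$, the field (\ref{v0}) is still available. So the general member of the excess family has isolated singularities, and is dicritical of order exactly $k_i$ at $p_i$. Discarding degenerate foliations would not lower the threshold.
\end{para}

\section{Explicit formulas}

In this section $n=2$.

\begin{para}{One point with prescribed contacts}
Let $\mu=(\mu_1,\dots,\mu_s)$ be a partition of $k-1\ge1$, and let $\Phi=\{\prod l_i^{\mu_i}\mid l_i\in\Sym_1\}$. By \cite[\S3]{FV}, for a general germ of this type the blown-up foliation has leaves with contacts $\mu_i+1$ with the exceptional line. In $\PP^2$, for $d\ge k$, the number $\nu$ of marked foliations is the coefficient of $h^2$ in
$$\frac{\mu_1\cdots\mu_s}{|\mathrm{Aut}\,\mu|}\sum_{j=0}^2\frac{(s+j)!}{2^j}\,e_j(\mu)\,h^j\,\frac{(1+(d-k)h)^{3b-s-j-1}}{(1+(d-k-1)h)^{b}},$$
where $b=\binom{k+2}2$ and $e_j$ is the elementary symmetric function.

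To see this, we use the standard parametrization of coincident root loci. The variety of tuples $(p,\ell_1,\dots,\ell_s)$, with $\ell_i$ a line through $p$, covers the bundle with fibre $\PP(\Phi)$ with degree $|\mathrm{Aut}\,\mu|$. Let $h,\eta_i$ be the hyperplane classes of the plane and of the dual planes. The bundle of $k$-jets of $T(d-1)$ has class $3b[\OO(d-k)]-b[\OO(d-k-1)]$. The bundle of conditions is its quotient by a line bundle with first Chern class $(d-k)h-\sum\mu_i\eta_i$. The formula follows, since $1,\eta_i,\eta_i^2$ push forward to $0,1,h$, and $\eta_i^3=0$.

The case $\mu=(k-1)$ is $C_k$. For $k=3$ we find that the coefficient of $d^2$ is $306$, whereas the formula in the arXiv version of \cite{FV} gives $244$.
\end{para}

\begin{para}{Two dicritical points}\label{two}
Take types $D_{k_i}$ at points $(x_i,0)$, and put $g_j=\prod_{k_i\ge j}(x-x_i)$. For $j\ge0$, the module $F$ contains
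$$y^j\prod_{k_i\ge j}(x-x_i)^{k_i+1-j}\,\de_y\qquad\text{and}\qquad y^j\prod_{k_i>j}(x-x_i)^{k_i-1-j}\,(g_j\de_x+g_j'\,y\de_y).$$
These fields are triangular with respect to the $\C[x]$-basis $\de_y,\de_x,y\de_y,y\de_x,\dots$. The diagonal entries are monic, of degrees
$$b_j=\sum_{k_i\ge j}(k_i+1-j),\qquad b_j'=\sum_{k_i\ge j}\max\{k_i-j,1\}.$$
The degrees add up to the colength of $F$. So these fields generate $F$, and they give its flat limit when the $x_i$ collide. Near any curvilinear scheme, a coordinate change depending on the parameters puts the points on the $x$-axis. Thus $F$ extends to a flat family over all curvilinear collisions.

Let a torus act with weights $\alpha,\beta$ on $x,y$ and with weight $z-1$ on $L$. When all $x_i=0$, the equivariant Chern class of $Q$ is
$$E_{k_1\dots k_r}=\prod_{j\ge0}\ \prod_{0\le i<b_j}\big(z+i\alpha+(j-1)\beta\big)\prod_{0\le i<b'_j}\big(z+(i-1)\alpha+j\beta\big).$$
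For $r=2$ we can compute $\nu$ on the blowup of the diagonal of $X^2$. Write $[\,\cdot\,]$ for the sum of an expression and its image under $\alpha\leftrightarrow\beta$. On a toric surface, Bott's formula gives
$$a(D_k)=\int_XE_k,\qquad a(D_k,D_l)=\int_X\phi_{kl},\qquad\phi_{kl}=\Big[\frac{E_{kl}}{\alpha(\beta-\alpha)}\Big]-\frac{E_kE_l}{\alpha\beta}.$$
The integrands are polynomials, symmetric in $\alpha,\beta$. In them we read $\alpha,\beta$ as the Chern roots of $\Omega^1_X$, and $z$ as $1+c_1(L)$. The Chern numbers of toric pairs span all possibilities. By \ref{univ}, the formulas therefore hold on every surface.
\end{para}

\begin{para}{Three radial points}
The only non-curvilinear schemes of length three are those defined by the ideals $\m_p^2$. Let $\widetilde H$ be the blowup of the Hilbert scheme along this locus, a classical space of triangles (cf.\ \cite{EL}). Near $\m^2$, the functions $1,x,y$ form a basis of $\OO_Z$. The centre of mass and the binary cubic $l\mapsto\det(1,l,l^2)$, $l\in\Sym_1$, are local coordinates there. The cubic vanishes on the linear forms that are constant along a side. So a point of the exceptional divisor specifies the limit $f\in\PP(\Sym_3)$ of the product of the three sides.

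Any limit of $F$ at that point contains $f\Theta$. By \ref{limit} it also contains $\m^4\Theta+\Sym_2R$. The sum of these modules has colength $15$, so it equals the limit. By Zariski's main theorem, $F$ extends to a flat family over $\widetilde H$. Thus $\nu=6\int_{\widetilde H}c(Q)$.

The new torus-fixed points are $f=x^iy^{3-i}$, $0\le i\le3$. The corresponding conormal weights are $w_i=(2-i)\alpha+(i-1)\beta$. Let $J$ be the equivariant Chern class of $(\Theta/\m^3\Theta)\otimes L$. Bott's formula gives $a(D_1,D_1,D_1)=\int_X\phi_{111}$, where
\begin{multline*}
\phi_{111}=\Big[\frac{E_{111}}{\alpha^2(\beta-\alpha)(\beta-2\alpha)}\Big]-\frac{3E_1\phi_{11}}{\alpha\beta}-\frac{E_1^3}{\alpha^2\beta^2}\\
+6J\sum_{i=0}^3\frac{\prod_{0\le j\le4,\ j\ne i,i+1}\big(z+(j-1)\alpha+(3-j)\beta\big)}{w_i\prod_{j\ne i}(w_j-w_i)}.
\end{multline*}
Put $c_1=\alpha+\beta$ and $c_2=\alpha\beta$. Expanding up to degree two in $\alpha,\beta$, we find
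\begin{align*}
E_1&=z^5-c_1z^4+(5c_2-c_1^2)z^3+\cdots,\\
\phi_{11}&=-16z^8+6c_1z^7+(28c_1^2-96c_2)z^6+\cdots,\\
\phi_{111}&=890z^{11}+754c_1z^{10}+(5390c_2-1378c_1^2)z^9+\cdots.
\end{align*}
In $\PP^2$ their integrals are
$$10d^2-8d+4,\qquad-448d^2+770d-358,\qquad48950d^2-120520d+75338.$$
The first is the degree of $D_1$ found in \cite{FV}.
\end{para}

\begin{stm}{Corollary}
For $d\ge3$, the locus of plane foliations with two radial singularities has codimension $6$ and degree
$$50d^4-80d^3-152d^2+353d-171.$$
For $d\ge4$, the locus with three radial singularities has codimension $9$ and degree
$$\tfrac13\big(500d^6-1200d^5-5160d^4+15710d^3+7801d^2-51536d+35553\big).$$
The first values are $1410$ and $152635$ respectively.\qed
\end{stm}

\section{Concluding remarks}

One may prefer to count only the component of $\Sigma$ on which the dicritical points are in general position. By \ref{dic}, for $m=0$ and $r\ge3$ its degree is $\nu/\sigma$ when $d\ge\kappa+2$. It is strictly smaller when $d=\kappa+1$. So the threshold for this count is exactly $\kappa+2$.

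Two questions are left open. We have no closed form for the series in \ref{series}. Also, the optimality of the bound in \ref{thresh} has been proved only for dicritical types with $m=m_0$ or $m\le3$. For instance, we do not know the exact threshold for four or more points of type $C_k$ with $k\ge3$.

\end{document}
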